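# The paraboloid violates the Ma–Trudinger–Wang condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-H. Kim proved in 2007 that positive sectional curvature does not imply the weak Ma–Trudinger–Wang condition A3w. We give a one-page proof, in every dimension $n\ge2$ and in both the compact and the noncompact case. The example is the ordinary paraboloid $z=|x|^2$, and the computation uses one Taylor coefficient of the eikonal equation.

## 1. Introduction

Let $M$ be a complete Riemannian manifold with distance $d$, and put $c=d^2/2$. For $o\in M$, let $I(o)\subset T_oM$ be the injectivity domain. It consists of those $v$ for which $\tau\mapsto\exp_o(\tau v)$ is minimizing on $[0,1+\delta]$ for some $\delta>0$.

We use the following textbook facts. If $v\in I(o)$, then $c(x,y)$ is smooth near $(o,\exp_o v)$, and

$$
\nabla_x c(o,\exp_o v)=-v,\qquad |\nabla_y c|^2=2c. \tag{1}
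$$

The first identity is the first variation formula. The second is the eikonal equation $|\nabla_y d|=1$, and it holds wherever $c$ is smooth.

For a unit vector $\eta\in T_oM$ and $v\in I(o)$, define

$$
H(v)=\frac{\partial^2}{\partial s^2}\Big|_{s=0}c(\exp_o s\eta,\ \exp_o v)=D^2_{xx}c(o,\exp_o v)(\eta,\eta).
$$

The condition of Ma, Trudinger and Wang [MTW, TW], as defined in [K, §2], reads as follows.

> **A3w.** For all $o$, $\eta$ and all $\xi\perp\eta$, we have $\partial_\xi^2H\le0$. That is, $H$ is concave on every line segment in $I(o)$ that is perpendicular to $\eta$.

Loeper [Lo] showed that A3w is necessary for the continuity of optimal transport maps, and that it implies nonnegative sectional curvature. The main theorem of Kim [K] says that the converse fails: in each dimension there are complete manifolds, both compact and noncompact, that have positive (in particular nonnegative) sectional curvature and violate A3w. The dimension is understood to be at least 2, since A3w is vacuous in dimension 1. We prove this theorem in the following explicit form.

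**Theorem 1.** *Let $n\ge2$.*

1. *The paraboloid $P=\{(x,z)\in\mathbb R^n\times\mathbb R: z=|x|^2\}$ is complete and noncompact, has positive sectional curvature, and violates A3w.*
2. *Closing $P$ off far from its vertex gives a smooth compact hypersurface that has positive sectional curvature and violates A3w.*

### Earlier proofs

- **Kim [K]** smooths the tip of a shallow two-dimensional cone. He bounds its injectivity radius using the Gauss–Bonnet and Rauch theorems. He then uses a strict form of Toponogov's theorem to contradict Loeper's maximum principle, which is a consequence of A3w. A perturbation makes the curvature positive, and a totally geodesic embedding gives higher dimensions.
- **Figalli, Rifford and Villani [FRV]** analyse the Ma–Trudinger–Wang tensor of surfaces by means of Jacobi fields. They obtain further positively curved counterexamples, including sufficiently flat ellipsoids. I also recall a counterexample in an appendix of **Loeper and Villani [LV]**. I could not consult the full texts of these two papers, and describe them from their abstracts and from memory.
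- **Lee [Le]** expands the tensor to second order at the diagonal, by a long Jacobi field computation. His result shows that certain nonnegatively curved conformal metrics on $\mathbb R^2$, whose curvature vanishes at the origin, violate A3w.

A related theorem of Lebedeva [Leb] excludes nonflat manifolds that contain a flat open set. It concerns the stronger condition in which the requirement $\xi\perp\eta$ is dropped.

### What is new

The existence statement is Kim's. To my knowledge, the paraboloid example and the proof below are new.

The example is positively curved from the start, all dimensions are treated at once, and the definition of A3w is contradicted directly. The proof needs no comparison theorem, injectivity radius estimate, maximum principle, Jacobi field or perturbation argument. The technique of differentiating the eikonal equation to obtain an equation along geodesics is classical; it is used, for example, in Synge's calculus of the world function [S].

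Section 2 contains the whole proof. Section 3 gives by-products that are not needed for it.

## 2. Proof of Theorem 1

**Step 1. The paraboloid.** The hypersurface $P$ is closed in $\mathbb R^{n+1}$, hence complete. Its second fundamental form is definite, so its sectional curvature is positive by the Gauss equation.

Let $o$ be the vertex, $r$ the arc length from $o$ along the meridians, and $\omega=x/|x|\in S^{n-1}$. The metric is

$$
dr^2+f(r)^2\,d\omega^2,\qquad f=|x|=\sqrt z .
$$

Every curve from $o$ to the point $(r,\omega)$ therefore has length at least $r$. So the meridians minimize for all time, $I(o)=T_oP$, and $(r,\omega)$ is the point $\exp_o(r\omega)$. Since $z\le r\le z+\sqrt z$, we have

$$
r/f(r)^2\longrightarrow1\qquad(r\to\infty). \tag{2}
$$

**Step 2. The growth of $H$.** Fix orthonormal vectors $\eta,\xi\in T_oP$, and let $\theta$ be the angle between $\omega$ and $\eta$. By the first identity in (1) and the definition of $H$,

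$$
c(\exp_o s\eta,\ \exp_o r\omega)=\frac{r^2}{2}-s\,r\cos\theta+\frac{s^2}{2}H(r\omega)+O(s^3).
$$

Since $c$ is smooth, this expansion may be differentiated in $y=\exp_o r\omega$. Insert it into $|\nabla_yc|^2=2c$ and compare the coefficients of $s^2$:

$$
r\,\partial_rH+|\nabla(r\cos\theta)|^2=H. \tag{3}
$$

In the metric of Step 1, $|\nabla(r\cos\theta)|^2=\cos^2\theta+r^2f^{-2}\sin^2\theta$. Hence, for fixed $\omega$, equations (3) and (2) give

$$
r\,\partial_r\Big(\frac Hr\Big)=-\frac{\cos^2\theta}{r}-\frac{r}{f^2}\sin^2\theta\ \longrightarrow\ -\sin^2\theta\qquad(r\to\infty).
$$

By l'Hôpital's rule, applied to the quotient of $H/r$ by $\log r$,

$$
\lim_{r\to\infty}\frac{H(r\omega)}{r\log r}=-\sin^2\theta. \tag{4}
$$

**Step 3. Concavity fails.** The vector $\eta+t\xi$ has length $\sqrt{1+t^2}$, and its direction satisfies $\sin^2\theta=t^2/(1+t^2)$. So (4) gives, for each $t$,

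$$
\lim_{\lambda\to\infty}\frac{H\big(\lambda(\eta+t\xi)\big)}{\lambda\log\lambda}=L(t):=-\frac{t^2}{\sqrt{1+t^2}}.
$$

The second derivative $L''(t)=(t^2-2)(1+t^2)^{-5/2}$ is positive on $[2,4]$, so $2L(3)<L(2)+L(4)$. Consequently, for some large $\lambda$,

$$
2H(\lambda\eta+3\lambda\xi)<H(\lambda\eta+2\lambda\xi)+H(\lambda\eta+4\lambda\xi). \tag{5}
$$

Thus $H$ fails to be concave on a segment perpendicular to $\eta$. This proves part 1.

**Step 4. Closing off.** Put $R=5\lambda$, so that the segment in (5) lies in $\{|v|<R\}$. Let $\chi$ be the smooth function with $\chi(z)=0$ for $z\le R$ and $\chi''(z)=e^{-1/(z-R)}$ for $z>R$. Define

$$
F(x,z)=|x|^2-z+\chi(z),\qquad \Sigma=\{F=0\}.
$$

The function $F$ is convex, takes negative values, and tends to $+\infty$ at infinity. Hence $\Sigma$ is the smooth boundary of a compact convex body. Where $z\le R$, it coincides with $P$. Where $z>R$, the Hessian of $F$ is positive definite. So the second fundamental form of $\Sigma$ is definite everywhere, and its sectional curvature is positive.

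A curve from $o$ of length less than $R$ stays in $\{z<R\}$. Hence $P$ and $\Sigma$ have the same open ball $B$ of radius $R$ about $o$, and $\{|v|<R\}\subset I(o)$ also holds in $\Sigma$.

If $|v|+2|s|<R$, a shortest path from $\exp_o s\eta$ to $\exp_o v$ in either hypersurface has length at most $|v|+|s|$, so it lies in $B$. Therefore $P$ and $\Sigma$ have the same function $H$ on $\{|v|<R\}$, and (5) holds on $\Sigma$. This proves part 2. ∎

## 3. By-products

Equation (3) does not use rotational symmetry. On any manifold it gives a short formula for $S=-\partial_\xi^2H$, which is the Ma–Trudinger–Wang tensor up to a positive constant. For an integral formula in terms of Jacobi fields and curvature, compare [Le, Theorem 3.1].

**Proposition 2.** *Let $M$ be complete, let $g^{ij}$ be the inverse metric in normal coordinates at $o$, and put $G(v)=g^{ij}(v)\eta_i\eta_j$. Then, for $v\in I(o)$,*

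$$
S(v)=\int_0^1(\partial_\xi^2G)(\tau v)\,d\tau. \tag{6}
$$

*Proof.* In normal coordinates $r\cos\theta=\langle v,\eta\rangle$, so (3) reads $v\cdot DH+G=H$. Applying $\partial_\xi^2$ gives $v\cdot DS+S=\partial_\xi^2G$. Equivalently,

$$
\frac{d}{d\tau}\big(\tau S(\tau v)\big)=(\partial_\xi^2G)(\tau v).
$$

Integrate over $[0,1]$. ∎

The first consequence complements the flat ellipsoids of [FRV].

**Corollary 3.** *In every dimension $n\ge2$, all sufficiently elongated ellipsoids of revolution violate A3w.*

*Proof.* A3w is invariant under scaling, so it suffices to treat $E_\varepsilon=\{|x|^2=z-\varepsilon z^2\}$ for small $\varepsilon>0$. Its axis ratio is $\varepsilon^{-1/2}$.

As in Step 1, the meridians from the vertex $o$ minimize up to the opposite vertex. So the domains $I(o)$ exhaust $\mathbb R^n$ as $\varepsilon\to0$. The lower half of $E_\varepsilon$ is the graph

$$
z=\frac{2|x|^2}{1+\sqrt{1-4\varepsilon|x|^2}},
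$$

which converges to $P$ smoothly on compact sets. By smooth dependence of geodesics on parameters, the metrics in normal coordinates converge smoothly on compact sets too.

By (5), there is a vector $v$ with $S_P(v)<0$. By (6), $S_{E_\varepsilon}(v)\to S_P(v)$, so $S_{E_\varepsilon}(v)<0$ for small $\varepsilon$. ∎

Trudinger asked whether a positively curved manifold satisfies A3w when the logarithmic gradient of the norm of its curvature is small [K, Question 1.3]. The answer is no, even for surfaces whose curvature is close to 1. In contrast, Delanoë and Ge [DG] proved that A3w holds when the Gauss curvature is close to 1 in $C^2$.

**Corollary 4.** *There are smooth metrics on $S^2$ that violate A3w and whose Gauss curvature is arbitrarily close to 1 in $C^1$.*

*Proof.* Use polar coordinates $(r,\theta)\in(0,\pi)\times\mathbb R/2\pi\mathbb Z$ about a pole $o$. Fix a smooth function $\beta\ge0$, supported in $(1,2)$ and not identically zero. For large integers $k$, put

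$$
g_k=dr^2+f_k^2\,d\theta^2,\qquad \frac1{f_k^{2}}=\frac1{\sin^{2}r}+k^{-3/2}\beta(r)\,\psi_k,\qquad \psi_k=\cos\big(k(\theta-\tfrac\pi4)\big).
$$

These metrics are smooth, and they are round near the poles. The formula $K_k=-\partial_r^2f_k/f_k$ for the Gauss curvature contains no derivative in $\theta$. Hence $K_k-1=O(k^{-3/2})$ and $|\nabla K_k|=O(k^{-1/2})$.

The meridians minimize up to $r=\pi$. So $v=(r\cos\theta,r\sin\theta)$ are normal coordinates on $I(o)=\{|v|<\pi\}$. Take $\eta=(1,0)$ and $\xi=(0,1)$. Then

$$
G_k=\cos^2\theta+\frac{r^2\sin^2\theta}{f_k^2}=G_{\rm round}+k^{-3/2}\beta(r)\,r^2\sin^2\theta\;\psi_k .
$$

On the ray $\theta=\pi/4$ we have $\psi_k=1$, $\partial_\xi\psi_k=0$ and $\partial_\xi^2\psi_k=-k^2/(2r^2)$. On this ray, therefore,

$$
\partial_\xi^2G_k=-\tfrac14k^{1/2}\beta(r)+O(1),
$$

uniformly for $r\le2$. At the point $v$ of the ray with $|v|=2$, formula (6) gives

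$$
S_k(v)=-\tfrac18k^{1/2}\int_1^2\beta(r)\,dr+O(1),
$$

which is negative for large $k$. ∎
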